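\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}_{\infty}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AZ}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\Sing}{Sing}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step (#1):}}

\begin{document}

\title[Andr\'e-Oort for Drinfeld modular varieties]{The Andr\'e-Oort Conjecture for Drinfeld Modular Varieties: A Short Proof in the Separable Case}
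\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubschmid proved the Andr\'e-Oort conjecture for Drinfeld modular varieties for special points whose reflex fields are separable over the base field. We give a short proof of his theorem. Through almost every special point of a given subvariety we find a subvariety which is linear in period coordinates, hence special. Special subvarieties of positive dimension are then treated by unipotent elements at one fixed prime. No compactification is used, and neither the degrees nor the Galois orbits of special subvarieties of positive dimension have to be bounded from below.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{The Andr\'e-Oort conjecture}
According to the Andr\'e-Oort conjecture, an irreducible subvariety of a Shimura variety in which the special points are Zariski dense is itself special. Edixhoven \cite{Ed1,Ed2} approached it by comparing Galois orbits with intersections of Hecke translates. This method led to a proof under the generalized Riemann hypothesis by Klingler, Ullmo and Yafaev \cite{KY,UY}. An unconditional proof, based on point counting, was completed in \cite{PST}.

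\subsection*{The conjecture for Drinfeld modular varieties}
Let $F$ be a global function field with a distinguished place $\infty$. The Drinfeld modular variety $S^r_{F,\mathcal K}$ classifies Drinfeld modules of rank $r$ with a level structure given by a compact open subgroup $\mathcal K\subset\GL_r(\AZ_F^f)$. Its special subvarieties are the components of the loci where a finite extension of $F$, the \emph{reflex field}, acts on the module up to isogeny. Breuer \cite{Br2} stated the conjecture in this setting. He proved it for curves, and for special points satisfying conditions at a fixed prime. We reprove the following result of Hubschmid \cite{Hu}.

\begin{introthm}\label{th:main}
Let $\Sigma$ be a set of special points of $S^r_{F,\mathcal K}$ whose reflex fields are separable over $F$. Then every irreducible component over $\C$ of the Zariski closure of $\Sigma$ is special.
\end{introthm}

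There is no restriction on $F$, $\infty$, $r$ or $\mathcal K$. The separability is automatic if the characteristic does not divide $r$. As far as we know, the proof in \cite{Hu} is the only earlier one. The recent point counting proofs of Binyamini, Novikov and Saettone \cite{BNS1,BNS2} concern products of Drinfeld modular curves, first treated in \cite{Br1}.

\subsection*{Sketch of the proof of Theorem~\ref{th:main}}
\subsubsection*{First reductions}
Restriction of scalars brings us to $F=\FF_q(t)$ and level one. There a Drinfeld module is just a point of an affine space. It then suffices to prove the next two theorems.

\subsubsection*{Special subvarieties of positive dimension}
\begin{introthm}\label{th:intro-geom}
An irreducible subvariety $Z$ is special if the special subvarieties of positive dimension contained in $Z$ have Zariski dense union in $Z$.
\end{introthm}

The period domain of a special subvariety of positive dimension is stable under a group $\{1+aN:a\in F\}$ with $N\neq0$ and $N^2=0$. Given a prime $\pp$, we can choose $a$ so that $aN$ has denominator exactly $\pp$. The resulting Hecke correspondences form a finite list, whatever the reflex fields and conductors are. Hence $Z$ lies in its image under one of them, and a monodromy theorem of Breuer and Pink shows that $Z$ is special.

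\subsubsection*{Special points}
\begin{introthm}\label{th:intro-points}
In the case of $\FF_q(t)$ and level one, let $Z$ be a Galois stable subvariety. Then all but finitely many special points of $Z$ with separable reflex field lie on a special subvariety of positive dimension contained in $Z$.
\end{introthm}

Given such a point $x$, we take a Galois stable $Y\subset Z$ through $x$ whose dimension is minimal subject to a bound on its degree. The Galois orbit of $x$ is too large for $Y$ to be finite. Minimality forces $Y$ to be smooth at $x$. It also forces the germ of $Y$ at $x$ to be invariant under a generator $\alpha$ of a power of a small prime of the reflex field. In period coordinates $\alpha$ acts diagonally, with multiplicatively independent eigenvalues. So the germ is a coordinate subspace, and the monodromy theorem shows that the component of $Y$ through $x$ is special.

\subsection*{Relation to earlier work}
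Like \cite{Hu}, we rely on Drinfeld's uniformization and rank one theory, B\'ezout's theorem, the Riemann hypothesis for curves and the monodromy theorem of \cite{BP}. No result of \cite{Hu} is used. The following parts of that proof become unnecessary:
\begin{itemize}
\item the Satake compactification, its ample sheaf, and the de Rham isomorphism;
\item the classification of the Drinfeld modular subvarieties of positive dimension, the Galois action on their components, and the lower bound for their degrees;
\item the effective \v Cebotarev theorem and the genus estimate for normal closures;
\item the change of level at a varying prime, and the induction on the dimension of the special subvarieties.
\end{itemize}

Several ideas are borrowed. Passing from points to special subvarieties of positive dimension by repeated intersection with Hecke translates is the plan of \cite{Ed2} and \cite{Br1}. From Breuer \cite{Br2} come the use of explicit equations over $\FF_q(t)$, the estimate for Galois orbits of points, and the use of irreducible Hecke images and dense Hecke orbits. Our density argument by small translations is the one in \cite[\S5]{Hu}. Theorem~\ref{th:intro-geom} plays the role that the equidistribution theorem of Clozel and Ullmo \cite{CU}, which also rests on unipotent groups, plays for Shimura varieties. Characterizing special subvarieties by linearity goes back to Moonen \cite{Mo}, and letting the endomorphisms of a point act on the germ of a Hecke stable subvariety goes back to Chai \cite{Ch}. What seems to be new here is the linearization of a minimal subvariety at a special point, and the argument at a fixed prime for Theorem~\ref{th:intro-geom}.

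\subsection*{The inseparable case}
Theorem~\ref{th:intro-geom} holds for all reflex fields. Theorem~\ref{th:intro-points} needs separability to find an unramified prime and to diagonalize $\alpha$. We do not prove the conjecture for inseparable special points.

\subsection*{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:DMV} collect the background. Section~\ref{sec:geom} contains the linearity criterion and Theorem~\ref{th:intro-geom}. Section~\ref{sec:arith} gives the estimates needed for special points, and Section~\ref{sec:AO} proves Theorems~\ref{th:intro-points} and~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
\begin{itemize}
\item $F$ has characteristic $p$ and constant field $\FF_q$. We write $A$ for the ring of functions regular away from $\infty$, $\AZ_F^f$ for the finite adeles, and $\C$ for a completed algebraic closure of $F_\infty$. A subscript $\pp$ denotes completion at a prime of $A$.
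\item $V$ is an $F$-vector space of dimension $r$. A \emph{lattice} in $V$ is a finitely generated $A$-submodule which spans $V$.
\item Varieties are reduced, are taken over $\C$, and are identified with their sets of points. Subvarieties are closed. For subsets of varieties, \emph{dense} means Zariski dense. As $\C$ is uncountable, an irreducible variety is not a countable union of proper subvarieties.
\item \emph{Near} and \emph{germ} refer to the absolute value of $\C$. \'Etale analytic maps induce isomorphisms of germs.
\end{itemize}

\subsection{Degree of subvarieties}
Let $Y$ be a subvariety of a Zariski open subset of affine $m$-space. We let $\deg Y$ be the sum of the degrees of the closures of all its irreducible components. We use two standard facts (see \cite{He}). The second follows from B\'ezout's inequality by induction on $\dim Y$.
\begin{itemize}
\item[(D1)] We have $\deg(Y\times Y)=(\deg Y)^2$. The closure of the image of $Y$ under a linear map has degree at most $\deg Y$.
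\item[(D2)] The common zero set in $Y$ of any family of polynomials of degree at most $e$, where $e\ge1$, has degree at most $e^{\dim Y}\deg Y$.
\end{itemize}

\begin{lemma}\label{lem:sing}
If $Y$ is equidimensional and $D\ge\max(m,\deg Y)$, then $\deg\Sing Y\le D^{2m+1}$.
\end{lemma}
\begin{proof}
We use the cones of \cite[Theorem 1]{Mu}. We may assume that $Y$ is closed in affine space and has dimension $d<m$. Let $y$ be a smooth point. A general linear projection to affine $(d+1)$-space is finite on $Y$, injective on $T_yY$, and identifies $y$ with no other point of $Y$. So the image of $Y$ is a hypersurface of degree at most $D$ which is smooth at the image of $y$. Pull back its equation. As the projection varies, the differentials of these polynomials cut out $T_yY$.

Thus $\Sing Y$ is the locus in $Y$ where the differentials of the polynomials of degree at most $D$ vanishing on $Y$ have rank less than $m-d$. It is cut out by minors of degree at most $mD\le D^2$, and (D2) applies.
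\end{proof}

\section{Drinfeld modular varieties}\label{sec:DMV}

\subsection{Analytic description and special subvarieties}
The foundations recalled here are in \cite[\S\S5--6]{Dr} and \cite[\S\S2--4]{Br2}. Let $\widehat\Omega_F\subset\Hom_F(V,\C)$ be the set of maps whose $F_\infty$-linear extension to $V\otimes F_\infty$ is injective. Drinfeld's period domain $\Omega_F=\widehat\Omega_F/\C^*$ is open in a projective space of dimension $r-1$. The group $\GL_F(V)$ acts by $\gamma\omega=\omega\circ\gamma^{-1}$. For $V=F^r$ we have
\[ S^r_{F,\mathcal K}(\C)=\GL_r(F)\backslash\bigl(\Omega_F\times\GL_r(\AZ_F^f)/\mathcal K\bigr). \]
This is a finite disjoint union of irreducible affine varieties $S=\Gamma\backslash\Omega_F$, where $\Gamma=\GL_r(F)\cap h\mathcal Kh^{-1}$ is a congruence subgroup. It is enough to work with one such $S$. We write $\pi:\Omega_F\to S$ for the quotient map.

A finite extension $E\subset\C$ of $F$ is \emph{imaginary} if it has only one place above $\infty$. Suppose that the $F$-structure of $V$ is extended to a vector space structure over such a field $E$. Then the period domain $\Omega_E$ is the set of $E$-linear points of $\Omega_F$. Conversely, let $\omega\in\Omega_F$ and suppose that a finite extension $E\subset\C$ stabilizes $\omega(V)$. Then $E\otimes_FF_\infty$ embeds in $\C$, so $E$ is imaginary, and $\omega\in\Omega_E$ for the $E$-structure pulled back by $\omega$.

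If $\Gamma'\subset\Gamma$ is a congruence subgroup of $\GL_E(V)$, then
\[ f:S'=\Gamma'\backslash\Omega_E\longrightarrow S \]
is a finite morphism of algebraic varieties. We call such morphisms \emph{modular}; the case $E=F$ is allowed. Each $u\in\GL_F(V)$ induces an isomorphism of varieties $\Gamma\backslash\Omega_F\to u\Gamma u^{-1}\backslash\Omega_F$.

\begin{definition}
The \emph{special subvarieties} of $S$ are the subvarieties $\pi(\Omega_E)$, for all imaginary $E$ and all $E$-structures on $V$. The field $E$ is the \emph{reflex field}. A special subvariety of dimension zero is a \emph{special point}. We call it \emph{separable} if $E/F$ is separable.
\end{definition}

This agrees with \cite{Hu}, because the inclusion morphisms defined there map the irreducible components of their sources onto exactly the sets $\{[(\omega,h)]:\omega\in\Omega_E\}$ with $h$ fixed. The reflex field of a special point $\pi(\omega)$ is $\{c\in\C:c\,\omega(V)\subset\omega(V)\}$. It is therefore unchanged by modular morphisms.

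An irreducible subvariety of $S$ is \emph{Hodge-generic} if it lies in no special subvariety other than $S$. We say that $S$ has \emph{principal level} $(L,\nn)$ if $\Gamma$ is the kernel of $\GL(L)\to\GL(L/\nn L)$, for a lattice $L\subset V$ and an ideal $\nn\ne0$ with at least two prime factors. In that case $\Gamma\subset\SL(V)$, the map $\pi$ is \'etale, and $S$ is a component of a fine moduli space. Every congruence subgroup contains such a kernel.

\subsection{Modular morphisms}
\begin{lemma}\label{lem:transfer}
Let $f:S'\to S$ be modular, let $Z'\subset S'$ be an irreducible subvariety, and put $Z=f(Z')$.
\begin{enumerate}
\item $Z$ is special if and only if $Z'$ is special.
\item The special subvarieties of positive dimension contained in $Z$ have dense union in $Z$ if and only if the same holds for $Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition $f$ maps special subvarieties to special subvarieties. Conversely, write $S'=\Gamma'\backslash\Omega_{F'}$ and suppose that $Z=\pi(\Omega_E)$. Then $f^{-1}(Z)$ is the union of the images of the sets $\Omega_{F'}\cap\gamma\Omega_E$ with $\gamma\in\Gamma$. If such a set contains a point $\omega$, then the compositum $EF'$ stabilizes $\omega(V)$, and the set equals $\Omega_{EF'}$. So $f^{-1}(Z)$ is a countable union of special subvarieties, and one of them contains $Z'$. It equals $Z'$, because $\dim f^{-1}(Z)=\dim Z'$. This proves (i).

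The map $Z'\to Z$ is finite and surjective. Hence every irreducible subvariety of $Z$ is the image of one in $Z'$ of the same dimension, and a subset of $Z'$ is dense exactly when its image is. So (ii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:generic}
Every irreducible subvariety $Z\subset S$ is of the form $f(Z')$, where $f:S'\to S$ is modular, $S'$ has principal level, and $Z'\subset S'$ is Hodge-generic.
\end{lemma}
\begin{proof}
Choose a modular $f$ and an irreducible $Z'$ with $f(Z')=Z$ such that $\dim S'$ is minimal. After shrinking the group and lifting $Z'$, the level is principal. A proper special subvariety of $S'$ is the image of a modular morphism whose source has smaller dimension. If it contained $Z'$, we could lift $Z'$ to that source, contradicting minimality.
\end{proof}

\subsection{Monodromy}\label{sec:mono}
Let $S$ have principal level $(L,\nn)$, and let $Z\subset S$ be irreducible with smooth locus $Z^\circ$. The analytic space $\pi^{-1}(Z^\circ)$ is smooth, and $\Gamma$ permutes its irreducible components transitively. Let $\Xi$ be one of them and let $\Delta\subset\Gamma$ be its stabilizer. The following is the main theorem of \cite{BP}.

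\begin{theorem}[Breuer--Pink]\label{th:BP}
Suppose that $\dim Z>0$ and that the Drinfeld module over the geometric generic point of $Z$ has endomorphism ring $A$. Then the closure of $\Delta$ in $\SL(V\otimes\AZ_F^f)$ is open.
\end{theorem}

A Hodge-generic $Z$ satisfies the condition on endomorphisms. Indeed, it has a point outside the countably many proper special subvarieties. The endomorphism ring at that point is $A$, and endomorphisms specialize injectively. We need only this consequence:
\begin{equation}\label{eq:mono}
\begin{gathered}
\text{if $Z$ is Hodge-generic and $\dim Z>0$,}\\
\text{then $\Delta$ is dense in $\SL(L_\pp)$ for all but finitely many $\pp$.}
\end{gathered}
\end{equation}

\section{Geometric criteria for being special}\label{sec:geom}

\subsection{Linear subvarieties}
\begin{definition}
An irreducible subvariety $Z\subset S$ is \emph{linear} if there are a projective subspace $P$ of dimension $\dim Z$ and a non-empty subset $U\subset P\cap\Omega_F$, open in $P$ for the absolute value, such that $\pi(U)\subset Z$.
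\end{definition}

\begin{proposition}\label{prop:linear}
A linear subvariety of positive dimension is special.
\end{proposition}
\begin{proof}
Choose $Z'\subset S'=\Gamma'\backslash\Omega_{F'}$ as in Lemma~\ref{lem:generic}. The countably many $\Gamma$-translates of the preimage of $Z'$ in $\Omega_{F'}$ are closed in $\Omega_F$ and cover $U$. By Baire's theorem one of them contains a non-empty open subset of $U$. So $Z'$ is linear too. We may therefore assume that $S$ has principal level and that $Z$ is Hodge-generic, and we show that $Z=S$.

Since $\pi$ is \'etale and $\dim\Sing Z<\dim P$, some $\omega\in U$ lies above $Z^\circ$. Let $\Xi$ be the component of $\pi^{-1}(Z^\circ)$ through $\omega$. Its germ at $\omega$ contains that of $P$. Both germs are smooth of the same dimension, so they coincide. By the identity theorem, every linear form vanishing on $P$ vanishes on $\Xi$. Thus $P$ is the span of $\Xi$, and $\Delta$ stabilizes $P$. But $\Delta$ spans $\End_F(V)$ by \eqref{eq:mono}, because $\SL(L_\pp)$ spans $\End_{F_\pp}(V_\pp)$. Hence $P$ is the whole projective space, and $Z=S$.
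\end{proof}

\subsection{Dense families of special subvarieties}
\begin{theorem}\label{th:geom}
Let $Z\subset S$ be an irreducible subvariety. If the special subvarieties of positive dimension contained in $Z$ have dense union in $Z$, then $Z$ is special.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:generic} we may assume that $S$ has principal level $(L,\nn)$ and that $Z$ is Hodge-generic. We show that $Z=S$. With the notation of Subsection~\ref{sec:mono}, fix a prime $\pp\nmid\nn$ such that $\Delta$ is dense in $K=\SL(L_\pp)$. Put
\[ \Gamma^\pp=\{\gamma\in\SL(V):(\gamma-1)L\subset\nn\pp^{-k}L\text{ for some }k\}. \]
This is a group, and $\Gamma^\pp\cap K=\Gamma$. Write $\widetilde Z=\pi^{-1}(Z)$. For $u\in\Gamma^\pp$ put $T_uZ=\pi(u\widetilde Z)$. This Hecke translate depends only on the coset $\Gamma u$, hence only on the lattice $u^{-1}L$.

\step{i} \emph{$T_uZ$ is an irreducible subvariety of dimension $\dim Z$.}
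Let $\Gamma_u=\Gamma\cap u^{-1}\Gamma u=\Gamma\cap u^{-1}Ku$. The maps $\omega\mapsto\omega$ and $\omega\mapsto u\omega$ induce finite \'etale morphisms $p_1,p_2:\Gamma_u\backslash\Omega_F\to S$, and $T_uZ=p_2(p_1^{-1}(Z))$. The density of $\Delta$ in $K$ gives $\Gamma=\Gamma_u\Delta$. Hence $\pi^{-1}(Z^\circ)=\Gamma_u\Xi$, so $p_1^{-1}(Z^\circ)$ is the image of $\Xi$ and is irreducible. It is dense in $p_1^{-1}(Z)$ because $p_1$ is \'etale. The claim follows.

\step{ii} \emph{Some $u\in\Gamma^\pp\smallsetminus\Gamma$ stabilizes $\widetilde Z$.}
Let $X=\pi(\Omega_E)\subset Z$ be special of positive dimension. Then $\dim_EV\ge2$, so there is a non-zero $N\in\End_E(V)$ with $N^2=0$. The set $\mathfrak b=\{a\in F:aNL\subset\nn L\}$ is a non-zero fractional ideal. Choose $a\in\pp^{-1}\mathfrak b\smallsetminus\mathfrak b$ and put $u=1+aN$. Then $u\in\Gamma^\pp\smallsetminus\Gamma$ has order $p$, and
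\[ \pp L\subset u^{-1}L\subset\pp^{-1}L. \]
Since $u$ is $E$-linear, it stabilizes $\Omega_E$. Therefore $X\subset T_uZ$.

Only finitely many lattices lie between $\pp L$ and $\pp^{-1}L$. So only finitely many $T_uZ$ occur as $X$ varies. By the density hypothesis one of them contains $Z$, and by Step (i) it equals $Z$. For this $u$ we have $u\widetilde Z\subset\widetilde Z$. Equality holds because $u$ has finite order.

\step{iii} \emph{$\Gamma^\pp$ stabilizes $\widetilde Z$.}
The closure of $\langle\Gamma,u\rangle$ in $\SL(V_\pp)$ strictly contains $K$. By the elementary divisor theorem it contains, in a basis of $L_\pp$, a diagonal matrix with two entries of different valuations. Conjugating elementary matrices of $K$ by its powers, and then by signed permutation matrices, we obtain all elementary matrices over $F_\pp$. So $\langle\Gamma,u\rangle$ is dense in $\SL(V_\pp)$. It contains $\Gamma^\pp\cap K$, and $K$ is open. Hence it equals $\Gamma^\pp$.

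\step{iv} \emph{Conclusion.}
Choose a basis $e_1,\dots,e_r$ of $V$, and use the coordinates $\omega(e_i)/\omega(e_r)$, $i<r$, on $\Omega_F$. Let $\varpi\in A$ generate a positive power of $\pp$. For a suitable non-zero $b\in A$ and all $k_1,\dots,k_{r-1}\ge0$, the group $\Gamma^\pp$ contains the map
\[ e_i\mapsto e_i-b\varpi^{-k_i}e_r\quad(i<r),\qquad e_r\mapsto e_r. \]
It acts on $\Omega_F$ as translation by $(b\varpi^{-k_i})_i$. The elements $b\varpi^{-k}$ are distinct and tend to $0$ in $\C$. A convergent power series vanishing on a product of such sequences is zero. So the analytic set $\widetilde Z$ contains a neighbourhood of each of its points, and $Z=S$.
\end{proof}

\section{Isogenies, Galois orbits and good primes}\label{sec:arith}

In this section $F=\FF_q(t)$, $A=\FF_q[t]$ and $S=\GL_r(A)\backslash\Omega_F$. The positive constants $c_1,c_2,\dots$ depend only on $q$ and $r$.

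\subsection{Equations for isogenies}
Discrete $A$-submodules $\Lambda\subset\C$ of rank $r$, which we also call lattices, correspond bijectively to Drinfeld modules $\phi^\Lambda$ given by
\[ \phi^\Lambda_t=t+g_1\tau+\dots+g_r\tau^r,\qquad g_r\neq0, \]
where $\tau$ is the $q$-power map \cite[\S3]{Dr}. We identify the set of these lattices with the variety $M=\{g\in\C^r:g_r\ne0\}$. Homotheties act by $g_i\mapsto c^{1-q^i}g_i$, with quotient $S$.

For each lattice $L\subset V$, the map $\widehat\Omega_F\to M$, $\omega\mapsto\omega(L)$, is \'etale. Indeed, it lifts to the finite \'etale cover of $M$ parametrizing bases of the $t$-torsion. The first basis element splits off a factor $\mathbb G_m$ from source and target, and what remains is the \'etale uniformization of the fine moduli space of level $t$.

Let $G$ be the group of permutations of $M$ generated by the homotheties and by $\Aut(\C/F)$, the latter acting on the coordinates $g_i$. It acts diagonally on $M\times M$. It maps subvarieties to subvarieties and preserves dimension, degree and smoothness.

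\begin{lemma}\label{lem:hecke}
Let $H_n\subset M\times M$ be the set of pairs $(\Lambda,\Lambda')$ with $\Lambda\subset\Lambda'$ and $[\Lambda':\Lambda]\le q^n$.
\begin{enumerate}
\item $H_n$ is $G$-stable and is cut out by polynomials of degree at most $q^{n+r}$.
\item Let $L\subset L'$ be lattices in $V$ and let $\omega_0\in\widehat\Omega_F$. If $\omega$ and $\omega'$ are near enough to $\omega_0$ and $(\omega(L),\omega'(L'))\in H_n$, then $\omega=\omega'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g$ and $g'$ be the coordinates of $\Lambda$ and $\Lambda'$. There is a unique series $v=\sum_{k\ge0}v_k\tau^k$ with $v_0=1$ and $v\phi_t^\Lambda=\phi_t^{\Lambda'}v$. With $v_k=0$ for $k<0$, it is given by
\[ (t^{q^k}-t)\,v_k=\sum_{i=1}^r\bigl(g_i'\,v_{k-i}^{q^i}-v_{k-i}\,g_i^{q^{k-i}}\bigr). \]
By induction, $v_k$ is a polynomial over $F$ in $(g,g')$ of degree less than $q^k$. The pair lies in $H_n$ exactly when $v$ is an isogeny of degree at most $n$ in $\tau$. By the recursion this means $v_{n+1}=\dots=v_{n+r}=0$. These equations are defined over $F$, and stability under homotheties is clear.

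(ii) For $\omega'$ near $\omega_0$ we have $|\omega'(l)|=|\omega_0(l)|$ for all $l\in V$. So the non-zero elements of $\omega'(L')$ are uniformly bounded away from $0$. For $l$ in a fixed basis of $L$, the element $\omega(l)-\omega'(l)$ of $\omega'(L')$ is small, hence zero.
\end{proof}

\subsection{Galois orbits of special points}\label{sec:orbits}
Let $x\in S$ be a separable special point with reflex field $E$. It is the homothety class of a lattice $\Lambda\subset E$. We attach to it the following data:
\begin{itemize}
\item the integral closure $A_E$ of $A$ in $E$, and the order $R=\{c\in E:c\Lambda\subset\Lambda\}$;
\item the genus $g_E$ of $E$, and the monic generator $a\in A$ of the annihilator of $A_E/R$;
\item the \emph{complexity} $\delta=\delta(x)=1+g_E+\deg a$.
\end{itemize}
On rings and lattices a hat denotes profinite completion. For a finite idele $s$ of $E$ put $s\Lambda=E\cap s\widehat\Lambda$. The next proposition is essentially contained in \cite[\S2]{Br2}.

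\begin{proposition}\label{prop:orbit}
\leavevmode
\begin{enumerate}
\item The point $x$ is defined over $\overline F$, and the orbit $G\Lambda$ contains $s\Lambda$ for every finite idele $s$.
\item The orbit $G\Lambda$ contains at least $c_1q^{\delta/2}$ homothety classes.
\item Only finitely many separable special points have complexity below a given bound.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The $A_E$-module $\Lambda_0=aA_E\Lambda$ satisfies $\Lambda_0\subset\Lambda\subset a^{-1}\Lambda_0$. So $\phi^\Lambda$ is the quotient of the rank one Drinfeld $A_E$-module $\phi^{\Lambda_0}$ by a subgroup of its $a$-torsion. Multiplication by $s$ carries a level $a$ structure on $\phi^{\Lambda_0}$ to one on $\phi^{s\Lambda_0}$, and carries $\Lambda/\Lambda_0$ to $s\Lambda/s\Lambda_0$. By \cite[\S8, Theorem 1]{Dr}, the isomorphism classes of rank one Drinfeld $A_E$-modules with level $a$ structure form one finite orbit under $\Aut(\C/E)$. Passing to quotients gives (i).

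(ii) The number of homothety classes among the $s\Lambda$ is
\[ \bigl[(\AZ_E^f)^*:E^*\widehat R^*\bigr]\ \ge\ q^{-r}\,|\Pic(A_E)|\cdot\bigl[\widehat A_E^*:\widehat R^*\bigr], \]
because $|A_E^*|<q^r$. Write $|a|=q^{\deg a}$, and similarly for primes $\qq$ of $A$. Reduction modulo $a$ gives
\[ \bigl[\widehat A_E^*:\widehat R^*\bigr]\ge\frac{|(A_E/aA_E)^*|}{|R/aA_E|}\ge[A_E:R]\prod_{\qq\mid a}\bigl(1-|\qq|^{-1}\bigr)^r\ge c_2|a|^{1/2}. \]
Here we used that $[A_E:R]\ge|a|$, and that $(1-|\qq|^{-1})^r\ge|\qq|^{-1/2}$ for all but finitely many $\qq$.

Let $\FF_Q$ be the constant field of $E$ and put $k=2g_E+2$. By Weil's bound the curve of $E$ has at least $Q^k-2g_EQ^{k/2}\ge Q^k/2$ points over $\FF_{Q^k}$. So it has at least $Q^k/(2k)$ effective divisors of degree $k$. By Riemann--Roch, each divisor class contains at most $Q^{g_E+3}$ of them. Hence $|\Pic(A_E)|\ge Q^{g_E-1}/(2k)\ge c_3q^{g_E/2}$, and (ii) follows.

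(iii) There are only finitely many separable extensions $E/F$ of degree $r$ and bounded genus, by the Hurwitz formula and \cite[Theorem 8.23.5]{Go}. There are finitely many choices for $a$, and for $\Lambda_0$ up to homothety. Finally, $\Lambda$ lies between $\Lambda_0$ and $a^{-1}\Lambda_0$.
\end{proof}

\subsection{Existence of good primes}
Let $\sigma_1,\dots,\sigma_r:E\to\C$ be the $F$-embeddings, with $\sigma_1$ the inclusion.

\begin{proposition}\label{prop:prime}
There are an integer $n$ with $q^n\le c_4\delta^2$, an element $\alpha\in E^*$, and lattices
\[ \Lambda=L_0\supset L_1\supset\dots\supset L_m=\alpha\Lambda \]
in $G\Lambda$ with $[L_k:L_{k+1}]=q^n$, such that $\sigma_1(\alpha),\dots,\sigma_r(\alpha)$ are multiplicatively independent.
\end{proposition}
\begin{proof}
Let $n$ be the least multiple of $r$ with $q^{n/2}>5r\delta$. Then $q^n\le c_4\delta^2$, and $\FF_{q^n}$ contains the constant field of $E$. The curve of $E$ has at least $q^n-2g_Eq^{n/2}$ points over $\FF_{q^n}$. We discard the following points:
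\begin{itemize}
\item the poles of $t$ and the zeros of $a$, at most $r(1+\deg a)$ in number;
\item those where the value of $t$ does not generate $\FF_{q^n}$ over $\FF_q$, at most $2rq^{n/2}$;
\item those where $t$ ramifies, at most $2g_E+2r$ by separability and the Hurwitz formula.
\end{itemize}
At least $q^n-5r\delta q^{n/2}>0$ points remain. Any of them gives a prime $\PP$ of $A_E$, above a prime $\pp\nmid a$ of degree $n$, with $E_\PP=F_\pp$.

Let $s$ be the idele which is a uniformizer at $\PP$ and $1$ elsewhere, and put $L_k=s^k\Lambda$. These lattices lie in $G\Lambda$ by Proposition~\ref{prop:orbit}. As $\pp\nmid a$, the module $\Lambda_\pp$ is free of rank one over $A_E\otimes_AA_\pp$. So $L_{k+1}$ is a sublattice of index $q^n$ in $L_k$. Since $E^*\widehat R^*$ has finite index in the finite ideles, $s^m\in\alpha\widehat R^*$ for some $m\ge1$ and $\alpha\in E^*$. Then $L_m=\alpha\Lambda$ and $\alpha A_E=\PP^m$.

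Let $w$ be a valuation of $\overline F$ above $\pp$. Since $E_\PP=F_\pp$, exactly one of the valuations $w\circ\sigma_i$ belongs to $\PP$. So $w(\sigma_i(\alpha))\ne0$ for exactly one $i$. The Galois group permutes the $\sigma_i$ transitively, so every $i$ occurs for some $w$. This gives the independence.
\end{proof}

\section{The Andr\'e-Oort conjecture for Drinfeld modular varieties}\label{sec:AO}

\subsection{Statement and first reduction}
We now state Theorem~\ref{th:intro-points} precisely.

\begin{theorem}\label{th:points}
Let $F=\FF_q(t)$ and $S=\GL_r(\FF_q[t])\backslash\Omega_F$, and let $Z\subset S$ be a subvariety stable under $\Aut(\C/F)$. Then all but finitely many separable special points of $Z$ lie on a special subvariety of positive dimension contained in $Z$.
\end{theorem}

\begin{proposition}
Theorem~\ref{th:points} implies Theorem~\ref{th:main}.
\end{proposition}
\begin{proof}
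Let $Z\subset S=\Gamma\backslash\Omega_F$ be an irreducible component of the closure of $\Sigma$. Then $\Sigma\cap Z$ is dense in $Z$, and we may assume that $\dim Z>0$. Choose $t\in A$ which is not a $p$-th power in $F$. Then $F$ is a separable imaginary extension of $F_0=\FF_q(t)$. The group $\Gamma$ stabilizes a lattice $L\subset V$, which is free over $\FF_q[t]$. This gives a modular morphism
\[ S\longrightarrow\GL_{\FF_q[t]}(L)\backslash\Omega_{F_0}, \]
which maps separable special points to separable special points. By Lemma~\ref{lem:transfer}~(i) we may replace $Z$ by its image. So we may assume that $S$ is as in Theorem~\ref{th:points}.

The special points in question are defined over $\overline F$, hence so is $Z$. Thus $Z$ has finitely many conjugates, and we apply Theorem~\ref{th:points} to their union. Discard the finitely many exceptional points, and the points lying on a conjugate other than $Z$. The remaining separable special points of $Z$ are still dense. Each lies on a special subvariety of positive dimension, which is irreducible and must therefore be contained in $Z$. By Theorem~\ref{th:geom}, $Z$ is special.
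\end{proof}

\subsection{Proof in the separable case}
\begin{proof}[Proof of Theorem~\ref{th:points}]
Let $x\in Z$ be a separable special point, with $E$, $\Lambda$ and $\delta$ as in Subsection~\ref{sec:orbits}. By Proposition~\ref{prop:orbit}~(iii) we may assume that $\delta$ is large in terms of $Z$. Choose $n$, $\alpha$ and $L_0,\dots,L_m$ as in Proposition~\ref{prop:prime}. Let $Z_M\subset M$ be the preimage of $Z$, which is $G$-stable. Put
\[ D_0=\max(\deg Z_M,\,q^{n+r}),\qquad D_{j+1}=D_j^{2r+2}. \]
For fixed $Z$, the number $D_r$ is bounded by a polynomial in $\delta$. So we may assume that
\begin{equation}\label{eq:large}
D_r<c_1q^{\delta/2}.
\end{equation}

\step{i} \emph{A minimal subvariety.}
Let $j$ be the largest integer for which there is a $G$-stable subvariety $Y$ with
\[ \Lambda\in Y\subset Z_M,\qquad\dim Y\le r-j,\qquad\deg Y\le D_j. \]
It exists because $Y=Z_M$ works for $j=0$, and necessarily $j\le r$. Replace $Y$ by the union of the $G$-translates of one of its components through $\Lambda$. Then $Y$ is equidimensional, say of dimension $d$. The maximality of $j$ gives:
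\begin{itemize}
\item[$(*)$] Every $G$-stable subvariety of $Y$ which meets $G\Lambda$ and has degree at most $D_{j+1}$ has dimension $d$.
\end{itemize}
By Lemma~\ref{lem:sing} and $(*)$, the singular locus of $Y$ does not meet $G\Lambda$. Moreover $d\ge2$. Otherwise every homothety class in $G\Lambda$ would be a component of $Y$, and Proposition~\ref{prop:orbit}~(ii) would give $\deg Y\ge c_1q^{\delta/2}$, contrary to \eqref{eq:large}.

\step{ii} \emph{Comparison of germs.}
Identify $V=F^r$ with $E$ by means of an $A$-basis of $\Lambda$. Then $\sigma_1\in\widehat\Omega_F$ lies above $x$. Let $W_k$ be the germ at $\sigma_1$ of
\[ \{\omega\in\widehat\Omega_F:\omega(L_k)\in Y\}. \]
It is smooth of dimension $d$, because $Y$ is smooth at $L_k$ and $\omega\mapsto\omega(L_k)$ is \'etale. We claim that $W_{k+1}=W_k$ for $0\le k<m$.

The variety $B=H_n\cap(Y\times Y)$ is $G$-stable and contains $(L_{k+1},L_k)$. By Lemma~\ref{lem:hecke}~(i), (D1) and (D2),
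\[ \deg B\le D_j^{2r}\cdot D_j^2=D_{j+1}. \]
Take a component $B_0$ of $B$ through $(L_{k+1},L_k)$. Its $G$-translates are components of $B$. The closure of the first projection of their union is a $G$-stable subvariety of $Y$. It contains $L_{k+1}$ and has degree at most $D_{j+1}$. By $(*)$ it has dimension $d$, so $\dim B_0\ge d$.

Now pull back the germ of $B$ at $(L_{k+1},L_k)$ by the \'etale map $(\omega,\omega')\mapsto(\omega(L_{k+1}),\omega'(L_k))$. By Lemma~\ref{lem:hecke}~(ii), the resulting germ at $(\sigma_1,\sigma_1)$ is the diagonal copy of $W_{k+1}\cap W_k$. So this intersection of two smooth germs of dimension $d$ has dimension $d$, and the claim follows.

In particular $W_0=W_m$. As $L_m=\alpha\Lambda$, this says that for $\omega$ near $\sigma_1$,
\begin{equation}\label{eq:inv}
\omega(\Lambda)\in Y\iff(\omega\circ\alpha)(\Lambda)\in Y.
\end{equation}
No bound on $m$ is needed here.

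\step{iii} \emph{Linearity.}
Since $E/F$ is separable, $\sigma_1,\dots,\sigma_r$ form a basis of $\Hom_F(E,\C)$. So
\[ \omega_z=\sigma_1+z_2\sigma_2+\dots+z_r\sigma_r \]
defines an affine chart of the projective space containing $\Omega_F$. Let $W$ be the germ at $0$ of $\{z:\omega_z(\Lambda)\in Y\}$. As $Y$ is stable under homotheties, $W$ is smooth of dimension $d-1$. We have
\[ \omega_z\circ\alpha=\sigma_1(\alpha)\,\omega_{\theta z},\qquad\theta=\mathrm{diag}(\lambda_2,\dots,\lambda_r),\qquad\lambda_i=\sigma_i(\alpha)/\sigma_1(\alpha). \]
Hence $\theta W=W$ by \eqref{eq:inv}.

The $\lambda_i$ are multiplicatively independent, and in particular distinct. So the tangent space of $W$ is spanned by the coordinate axes indexed by some set $J$. By the implicit function theorem, $W$ is a graph $z_i=f_i(z_J)$, $i\notin J$, of convergent power series. Its invariance under $\theta$ means that
\[ f_i\bigl((\lambda_lz_l)_{l\in J}\bigr)=\lambda_if_i(z_J). \]
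A monomial $\prod_{l\in J}z_l^{\nu_l}$ occurring in $f_i$ would give $\lambda_i=\prod_{l\in J}\lambda_l^{\nu_l}$, which is impossible. So all $f_i$ vanish, and $W$ is the germ of a linear subspace.

Let $X\subset Z$ be the image in $S$ of the unique component of $Y$ through $\Lambda$. It is an irreducible subvariety of dimension $d-1>0$ containing $x$, and we have just shown that it is linear. By Proposition~\ref{prop:linear} it is special.
\end{proof}

\end{document}
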